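# Dynamical low-rank approximation converges for generic initial data, uniformly in the Knudsen number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error bounds for dynamical low-rank approximation (DLRA) that allow small singular values assume that the part of the vector field discarded by the tangent projection is small. We prove such smallness instead of assuming it. For any $C^1$ matrix differential equation, after a tiny random perturbation of the initial value, the discarded part is controlled with high probability by the smallest singular value of the approximation itself. The constants are polynomial in the dimension and the Lipschitz constant. For the linear Boltzmann equation in diffusive scaling, we deduce that a polylogarithmic rank gives any prescribed accuracy, uniformly in the Knudsen number, and that DLRA captures the diffusion limit to every order. We also prove convergence for the Vlasov–Poisson system. Without the perturbation, DLRA can fail at arbitrarily large rank.

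## 1. Introduction and results

Let $1\le r<\min(m,n)$. Let $\mathcal M$ be the manifold of real $m\times n$ matrices of rank $r$, which has dimension $D=r(m+n-r)$. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for operator norms, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. For $Y\in\mathcal M$, let $Y^+$ be the pseudoinverse, $Y^{+\top}$ its transpose, and
$$Q=I-YY^+,\qquad R=I-Y^+Y .$$
The normal space at $Y$ consists of the matrices $X$ with $X=QXR$.

The DLRA [1] of $\dot u=F(t,u)$, $u(0)=u_0$, is the projection of this equation onto the tangent spaces of $\mathcal M$:
$$\dot Y=F(t,Y)-N,\qquad N=QF(t,Y)R. \tag{1}$$
The term $N$ is called the *modelling error*.

### 1.1 Previous results

Koch and Lubich [1] proved local quasi-optimality under a singular value gap condition; see also [2]. These bounds degenerate as $\sigma_r\to0$, which is the regime needed for accuracy.

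Kieri, Lubich and Walach [3] proved bounds independent of $\sigma_r$. Their constants are exponential in the Lipschitz constant, and they assume:

> **(H)** $N$ is small at every point of $\mathcal M$ near the solution.

Recent robust error bounds still make this assumption [4, 5, 6].

For kinetic equations, Ding, Einkemmer and Li [7] asked whether DLRA captures the low-rank structure of the solution. For the linear Boltzmann equation they obtained an $O(\varepsilon)$ result by a formal Hilbert expansion. They assume that the computed velocity basis contains $1,v_1,\dots,v_d$ up to small errors. Later work constructed stable, asymptotic-preserving schemes [4, 8, 9]. The survey [10] lists both convergence for stiff kinetic problems and hypothesis (H) among the open problems.

Error control without (H) is known for truncation and thresholding methods [11, 12], but these abandon the tangent projection. To my knowledge, there was no theorem showing that (1) converges as the rank grows for either equation treated here.

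### 1.2 The general theorem

We leave (1) unchanged and perturb only its initial value, as in smoothed analysis [13]:
$$Y(0)=\mathcal S_r(u_0+\delta G). \tag{2}$$
Here $\mathcal S_r$ is the rank-$r$ truncated singular value decomposition, and $G$ has independent standard Gaussian entries.

Assume that $F$ is $C^1$ and that, for $0\le t\le T$ and $\|X\|\le M$,
$$\|F(t,X)\|\le LM,\qquad \|\partial_XF(t,X)\|_2\le L,\qquad \|\partial_tF(t,X)\|\le L^2M,$$
where $LT\ge1$. Let $T_*$ be the supremum of the times $t\le T$ such that $Y$ exists and satisfies $\|Y\|\le M$ on $[0,t]$. Put $T_*=0$ if there is no such time.

**Theorem 1.** *Let $0<\delta\le M$ and $0<p<1$.*

*(a) Almost surely, $\sigma_r(Y)$ is bounded away from zero on $[0,T_*)$. Thus the flow does not break down by loss of rank.*

*(b) With probability at least $1-p$, simultaneously for all $s\in(0,M]$,*
$$\int_0^{T_*}\|N(t)\|_2\,\mathbf 1_{\{\sigma_r(Y(t))\le s\}}\,dt\le C\,r^{1/4}\,LT\,\Big[D\Big(LT+\log\frac{M^2}{\delta s}\Big)+\log\frac1p\Big]^{3/2}\sqrt{Ms},$$
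*where $C$ is an absolute constant.*

Suppose $F$ is dissipative, that is, $\langle F(t,X)-F(t,X'),X-X'\rangle\le0$. Then
$$\|Y(t)-u(t)\|\le\|Y(0)-u_0\|+\sqrt n\int_0^t\|N\|_2 . \tag{3}$$
Theorem 1 therefore justifies the common practice of judging a DLRA by its smallest singular value. The noise level enters the bound only through its logarithm.

### 1.3 The linear Boltzmann equation

Take a uniform grid with $m$ points on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Take any $n$ velocity nodes in the closed unit ball, with positive weights summing to one. We identify grid functions, with the normalized discrete $L^2$ norm, isometrically with $\mathbb R^{m\times n}$ by scaling the columns. Consider
$$\dot u=-\frac1\varepsilon\mathcal Tu-\frac{\Sigma(x)}{\varepsilon^2}(I-\Pi_0)u,\qquad \mathcal T=\sum_{i=1}^d\big(v_i\mathsf D_i+|v_i|\mathsf E_i\big). \tag{4}$$
Here $\Pi_0$ is the velocity average and $0<\Sigma_0\le\Sigma\le\Sigma_1$. The operators $\mathsf D_i,\mathsf E_i$ are real Fourier multipliers in $x$ of norm at most $m$. Each $\mathsf D_i$ is skew-symmetric and each $\mathsf E_i$ is symmetric positive semidefinite. This covers spectral, central and upwind discretizations, and the blended flux of [7].

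Let $u$ solve (4), and let $Y$ be given by (1)–(2). Below, $|\xi|$ is the maximum norm of a frequency. On the grid we use its smallest representative.

**Theorem 2 (uniform convergence).** *Suppose that, for some $a_0>0$ and $0<\gamma\le1$,*
$$\sum_{\xi\in\mathbb Z^d}|\widehat\Sigma(\xi)|e^{a_0|\xi|^\gamma}<\infty,\qquad \|e^{a_0|\xi|^\gamma}u_0\|\le1,$$
*where the weight acts on $u_0$ as a Fourier multiplier in $x$. There are $c,C>0$, depending only on $d,\gamma,a_0,\Sigma,T$, with the following property. For every grid, every rank, every $\varepsilon\in(0,1]$ and every $\delta\in(0,1/(mn)]$, with probability at least $1-2\delta$, $Y$ exists on $[0,T]$ and*
$$\sup_{t\le T}\|Y(t)-u(t)\|\le C(mn)^{12}|\log\delta|^{3/2}\big(e^{-cr^{\gamma/d}}+\delta^{1/10}\big).$$

Take $\delta$ to be a fixed high power of $\mathrm{tol}/(mn)$. Then the rank $r=O\big(\log^{d/\gamma}(mn/\mathrm{tol})\big)$ gives accuracy $\mathrm{tol}$, independently of $\varepsilon$. The data need not be well prepared or regular in $v$.

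Let $\mathcal P_\ell$ be the space of polynomials of degree at most $\ell$ in the variables $v_i$ and $|v_i|$, restricted to the nodes. Then $\dim\mathcal P_\ell\le(2\ell+1)^d$.

**Theorem 3 (the diffusion limit to all orders).** *Assume no smoothness in $x$. Let $\|u_0\|\le1$ and $u_0(x,\cdot)\in\mathcal P_{\ell_0}$ for all $x$. Let $k\ge1$ be an integer and $r>\dim\mathcal P_{\ell_0+2k+9}$. There are $c,C>0$, depending only on $d,k,\Sigma_0,\Sigma_1,T$, with the following property. If $\varepsilon\le c/(mn)$ and $e^{-1/\varepsilon^2}\le\delta\le\varepsilon^{4k+20}$, then with probability at least $1-2\delta$, $Y$ exists on $[0,T]$ and*
$$\sup_{t\le T}\|Y(t)-u(t)\|\le C(mn)^{k+10}\varepsilon^k .$$

Neither theorem assumes anything about the computed bases or singular values.

### 1.4 The Vlasov–Poisson system

Let $f$ be a $C^\infty$ solution on $[0,T]\times\mathbb T^d\times\mathbb R^d$ of
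$$\partial_tf+v\cdot\nabla_xf+E[f]\cdot\nabla_vf=0,\qquad E[f]=\pm\nabla\Delta^{-1}(\rho-\bar\rho),$$
where $\rho=\int f\,dv$ and $\bar\rho$ is its mean. Suppose the velocity support stays in a fixed compact set. Enclose this set in the interior of a periodic box. Let $b(v)$ be smooth, periodic, and equal to $v$ on that set.

Let $\Pi$ be the orthogonal projection onto real trigonometric polynomials of degree at most $\Lambda$ in each variable, so that $m=n=(2\Lambda+1)^d$. Apply (1)–(2) with
$$F(Y)=-\Pi\big(b\cdot\nabla_xY+E[Y]\cdot\nabla_vY\big),\qquad u_0=\Pi f(0).$$

**Theorem 4.** *For all $\beta\in(0,1)$ and $k\ge1$ there are $k'$ and $m_0$ with the following property. If $m\ge m_0$, $m^\beta\le r<m$ and $e^{-m}\le\delta\le m^{-k'}$, then with probability at least $1-2\delta$, $Y$ exists on $[0,T]$ and*
$$\sup_{t\le T}\|Y(t)-f(t)\|_{L^2}\le m^{-k}.$$

### 1.5 Scope and method

The theorems concern the continuous-time flow (1). In Theorems 2–4 the trajectory stays in a compact subset of $\mathcal M$. Hence the bounds also hold in the limit $\Delta t\to0$ for any consistent one-step integrator, including those of [7]. We do not prove a step-size condition uniform in $\varepsilon$, or quasi-optimality relative to the best rank-$r$ approximation. The exponents are not optimized.

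The proof of Theorem 1 combines three facts.

1. A modelling error creates an instability of rate $\|N\|_2/\sigma_r$.
2. A virial estimate shows that, when $\|N\|_2\gg\sqrt{\sigma_r}$, this instability is nearly frozen on most time windows. Only an exponentially thin set of points can stay near a frozen instability.
3. The manifold $\mathcal M$ is minimal [14, 15], so its large curvature does not compress volume. A random trajectory therefore rarely meets that thin set.

The rapid rotation of weakly occupied modes towards useful directions is a known observation in quantum dynamics [16]. Escape from spurious critical points of low-rank gradient flows is studied in [17].

## 2. Geometry and volume

In §§2–4 we rescale so that $M=L=1$ and $T\ge1$, and constants $C$ are absolute. Let $\mathbb B$ be the closed unit ball. Along a solution in $\mathbb B$ we have $\|\dot Y\|\le1$ and $\|N\|\le1$. The total derivative of $F(t,Y(t))$ satisfies $\|\dot F\|\le2$. Put
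$$A=QFY^+=Q\dot YY^+,\qquad B=Y^+FR=Y^+\dot YR .$$

### 2.1 Two-point identities

Let $Y,\tilde Y\in\mathcal M$ and $Z=\tilde Y-Y$. Tildes denote quantities at $\tilde Y$. Write $Q-\tilde Q=Q(I-\tilde Q)-(I-Q)\tilde Q$, and likewise for $R$. This gives
$$Q-\tilde Q=QZ\tilde Y^++Y^{+\top}Z^\top\tilde Q,\qquad R-\tilde R=RZ^\top\tilde Y^{+\top}+Y^+Z\tilde R .$$
Insert these into $N-\tilde N=QF(R-\tilde R)+Q(F-\tilde F)\tilde R+(Q-\tilde Q)\tilde F\tilde R$ to obtain
$$N-\tilde N=NZ^\top\tilde Y^{+\top}+Y^{+\top}Z^\top\tilde N+AZ\tilde R+QZ\tilde B-Q(\tilde F-F)\tilde R. \tag{5}$$
This identity is exact, and $Z$ need not be small. We also use Wedin's identity, which is checked by expanding $Z$:
$$\tilde Y^+-Y^+=-Y^+Z\tilde Y^++Y^+Y^{+\top}Z^\top\tilde Q+RZ^\top\tilde Y^{+\top}\tilde Y^+. \tag{6}$$

For $X$ normal at $Y$, define a symmetric operator on $\mathbb R^{m\times n}$ by
$$H_XZ=XZ^\top Y^{+\top}+Y^{+\top}Z^\top X .$$
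This is the Weingarten map; compare [2]. Let $(\sigma_j,u_j,v_j)$ and $(\nu_i,w_i,z_i)$ be the nonzero singular triples of $Y$ and $X$. Direct substitution gives
$$H_X\big(w_iv_j^\top\pm u_jz_i^\top\big)=\pm\frac{\nu_i}{\sigma_j}\big(w_iv_j^\top\pm u_jz_i^\top\big). \tag{7}$$
These eigenvectors are tangent and span the range of $H_X$. Hence $\|H_X\|_2=\|X\|_2/\sigma_r$, and $H_X$ has trace zero on the tangent space. The latter is the minimality of $\mathcal M$.

### 2.2 Volume bounds

Let $\mathrm{vol}$ denote Riemannian volume on $\mathcal M$.

**Lemma 5.** *For $0<s\le1$, we have $\mathrm{vol}\{Y\in\mathcal M\cap\mathbb B:\sigma_r\le s\}\le34^{2r}s^3$.*

*Proof.* In singular value coordinates, the standard volume formula is
$$d\,\mathrm{vol}=2^{-r}\prod_i\sigma_i^{m+n-2r}\prod_{i<j}(\sigma_i^2-\sigma_j^2)\,d\sigma\,dU\,dV.$$
The total mass of each Stiefel measure $dU$, $dV$ is a product of $r$ areas of unit spheres. Every such area is less than $34$. Now use $\sigma_i\le1$ and $m+n-2r\ge2$. ∎

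**Lemma 6.** *For every $t\le T$ and every Borel set $\mathcal E\subset\mathcal M$,*
$$\mathbb P\big(t<T_*,\ Y(t)\in\mathcal E\big)\le\delta^{-D}e^{DT}\,\mathrm{vol}(\mathcal E).$$

*Proof.* Consider pairs $(Y,X)$ with $X$ normal at $Y$ and $\|X\|_2<\sigma_r(Y)$. The map $(Y,X)\mapsto Y+X$ is a bijection onto the full-measure set $\{\sigma_r>\sigma_{r+1}\}$, and $\mathcal S_r(Y+X)=Y$.

Differentiating $X=QXR$ shows that the tangential part of $dX$ is $-H_X\,dY$. By (7), the Jacobian of the map is
$$\det(I-H_X)=\prod_{i,j}\big(1-\nu_i^2/\sigma_j^2\big)\le1.$$
Integrating the Gaussian density over each normal space shows that $Y(0)$ has density at most $(2\pi\delta^2)^{-D/2}\le\delta^{-D}$.

By (5), the derivative of the vector field $F-N$ in a tangent direction $Z$ is
$$\partial_XF[Z]-Q\,\partial_XF[Z]\,R+H_NZ+AZR+QZB .$$
The last two terms are normal, and $H_N$ has trace zero. So the divergence on $\mathcal M\cap\mathbb B$ has absolute value at most $D$. By Liouville's formula, the flow has Jacobian at least $e^{-Dt}$ on $\{t<T_*\}$. ∎

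**Proof of Theorem 1(a).** Lemmas 5 and 6 give
$$\mathbb E\int_0^{T_*}\sigma_r(Y(t))^{-1}\,dt<\infty.$$
The function $\sigma_r(Y(t))$ is positive and 1-Lipschitz on $[0,T_*)$. If its infimum is zero, then $\sigma_r(Y(t))\le T_*-t$ and the integral is infinite. This event therefore has probability zero. ∎

## 3. A virial estimate

Fix $0<\theta\le1/4$. Complete the singular vectors of $Y$ to orthonormal bases, put $\sigma_i=0$ for $i>r$, and write $\dot Y_{ij}=u_i^\top\dot Yv_j$. Define
$$h=1+\sum_{i\le m,\ j\le n}\frac{\theta\,\dot Y_{ij}^2}{(\sigma_i+\theta)(\sigma_j+\theta)},\qquad \omega=2\sqrt{h/\theta}.$$
These quantities do not depend on the choice of bases.

**Lemma 7.** *Every solution of (1) satisfies $\int_0^{T_*}h\,dt\le5\sqrt r\,T$.*

*Proof.* Let $g(x)=x/(|x|+\theta)$ and $\Phi=\sum_{j\le r}g(\sigma_j)u_jv_j^\top$. Then $\|\Phi\|\le\sqrt r$. The function $g$ is odd and $C^1$. Checking equal and opposite signs separately gives
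$$\frac{g(x)-g(y)}{x-y}\ge\frac{\theta}{(|x|+\theta)(|y|+\theta)} .$$

We use the Daleckii–Krein formula [18, Theorem V.3.3]. It states that, in an eigenbasis of a symmetric matrix, the derivative of the matrix function $g$ is entrywise multiplication by the divided differences of $g$ at the eigenvalues. Apply it to $\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix}$, whose image under $g$ is $\begin{pmatrix}0&\Phi\\\Phi^\top&0\end{pmatrix}$. It follows that $\Phi(t)$ is $C^1$ and $\langle\dot Y,\dot\Phi\rangle\ge h-1$.

Differentiating $Q\Phi=0$ and using $\Phi R=0$ gives $Q\dot\Phi R=0$. Thus $\dot\Phi$ is tangent at $Y$, and
$$h-1\le\langle F,\dot\Phi\rangle=\frac d{dt}\langle F,\Phi\rangle-\langle\dot F,\Phi\rangle .$$
Integration gives $\int h\le T+2\sqrt r+2\sqrt r\,T$. ∎

**Lemma 8.** *Along a solution in $\mathbb B$, whenever $\sigma_r\ge\theta$,*
$$\|A\|+\|B\|\le\omega,\qquad \Big\|\frac d{dt}Y^+\Big\|\le\frac{2\omega}\theta,\qquad \|\dot N\|_2\le2h+\omega\|N\|_2 .$$

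*Proof.* Since $\sigma_j+\theta\le2\sigma_j$ for $j\le r$,
$$\sum_{i>r\ge j}\frac{\dot Y_{ij}^2}{\sigma_j}+\sum_{j>r\ge i}\frac{\dot Y_{ij}^2}{\sigma_i}\le2(h-1),\qquad \sum_{i,j\le r}\frac{\dot Y_{ij}^2}{\sigma_i^2\sigma_j^2}\le\frac{4h}{\theta^3}.$$
The first inequality gives $\|A\|^2+\|B\|^2\le2h/\theta$. By Cauchy–Schwarz it also gives $\|Q\dot YY^+\dot YR\|\le h-1$. The second gives $\|Y^+\dot YY^+\|\le\omega/\theta$. The claims now follow from the infinitesimal forms of (6) and (5):
$$\frac d{dt}Y^+=-Y^+\dot YY^++Y^+A^\top+B^\top Y^+,$$
$$\dot N=Q\dot FR-NB^\top-A^\top N-2Q\dot YY^+\dot YR.\qquad∎$$

## 4. Proof of Theorem 1(b)

Fix $\theta\in(0,1/4]$ and $K\ge1$. Put $\kappa=c_0/\sqrt K$, where $c_0\le1/10$ is an absolute constant chosen in Lemma 9.

**Definition.** A point $Y\in\mathcal M\cap\mathbb B$ is *quiet at time $t_0$* if the following hold.

- We have $2\theta<\sigma_r(Y)\le4\theta$ and $\nu:=\|N(t_0,Y)\|_2>0$.
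- With $\tau=K\theta/\nu$, the solution through $(t_0,Y)$ exists in $\mathcal M\cap\mathbb B$ on $J=[t_0,t_0+\tau]\subset[0,T]$.
- This solution satisfies $\int_Jh\le\kappa^2\nu/K$.

The quiet points at a given time form a Borel set.

For a quiet point, $h\ge1$ gives $\tau\le\kappa^2\nu/K$. Hence
$$\theta\le\kappa\nu\le\kappa. \tag{8}$$
Cauchy–Schwarz gives $\int_J\omega\le2\kappa$. By Lemma 8, $Y^+$ moves by at most $4\kappa/\theta$ as long as $\sigma_r\ge\theta$. Since $\|Y^+(t_0)\|_2<1/(2\theta)$, continuity shows that $\sigma_r>\theta$ on all of $J$. Lemma 8 and Gronwall's inequality then give, for $t\in J$,
$$\|Y^+(t)-Y^+(t_0)\|\le\frac{4\kappa}\theta,\qquad \|N(t)-N(t_0)\|_2\le\Big(\frac{2\kappa^2\nu}K+2\kappa\nu\Big)e^{2\kappa}\le3\kappa\nu. \tag{9}$$

**Lemma 9 (separation).** *Let $Y\ne\tilde Y$ be quiet at $t_0$. Let $H=H_N$ be evaluated at $(t_0,Y)$, and let $\lambda=\|H\|_2=\nu/\sigma_r(Y)$. Suppose that $Z_0=\tilde Y-Y$ satisfies*
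$$\|Z_0\|\le\theta^2,\qquad \langle HZ_0,Z_0\rangle\ge\tfrac12\lambda\|Z_0\|^2 .$$
*Then $\|Z_0\|\le2e^{-K/64}$.*

*Proof.* At time $t_0$, (5), (6) and (8) give
$$\|N-\tilde N\|\le3\theta\le3\kappa\nu,\qquad \|\tilde Y^+-Y^+\|\le1\le\kappa/\theta .$$
In particular $\tilde\nu\le2\nu$. So both windows contain $J'=[t_0,t_0+\tau/2]$.

Let $Z(t)$ be the difference of the two solutions. It is nonzero by uniqueness. By (9), on $J'$ both modelling errors are within $9\kappa\nu$ of $N(t_0)$ in operator norm. Both pseudoinverses are within $5\kappa/\theta$ of $Y^+(t_0)$. Therefore (5) and Lemma 8 give
$$\|\dot Z-HZ\|\le\chi(t)\|Z\|,\qquad \chi=2+\omega+\tilde\omega+C\kappa\nu/\theta .$$
Since $\omega\ge2$ and $\nu/(4\theta)\le\lambda\le\nu/(2\theta)$, quietness implies
$$\int_{J'}\chi^2\le\frac{C\kappa^2K\nu}{\theta}\le Cc_0^2\lambda,\qquad \int_{J'}\chi\le Cc_0\sqrt K .$$
Here $C$ does not depend on $c_0$.

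We now use the classical logarithmic convexity argument. Put $\zeta=Z/\|Z\|$ and $\mu=\langle H\zeta,\zeta\rangle$. Since $H$ is symmetric and constant,
$$\dot\mu\ge2\|(H-\mu)\zeta\|^2-2\chi\|(H-\mu)\zeta\|\ge-\chi^2/2,\qquad \frac d{dt}\log\|Z\|\ge\mu-\chi .$$
Fix $c_0$ so small that $\int_{J'}\chi^2\le\lambda/2$ and $\int_{J'}\chi\le K/64$. Then $\mu\ge\lambda/4$ on $J'$. Thus $\log\|Z\|$ increases by at least
$$\frac{\lambda\tau}8-\frac K{64}\ge\frac K{64}.$$
Both solutions stay in $\mathbb B$, so $\|Z\|\le2$, and the claim follows. ∎

**Lemma 10.** *The points that are quiet at a given time have volume at most $\theta^{-CD}e^{-K/64}$.*

*Proof.* Call $(u,w,v,z)$ a *frame* if $u\perp w$ are unit vectors in $\mathbb R^m$ and $v\perp z$ are unit vectors in $\mathbb R^n$. A frame is *adapted* to a quiet point $Y$ if $(\sigma_r,u,v)$ is a singular triple of $Y$ and $(\nu,w,z)$ is a singular triple of $N$. Every quiet point has an adapted frame.

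To each frame associate
$$\Omega_1=wu^\top-uw^\top,\qquad\Omega_2=zv^\top-vz^\top.$$
For an adapted frame,
$$\Omega_1Y-Y\Omega_2=\sigma_r\big(wv^\top+uz^\top\big).$$
By (7), this is an eigenvector of $H$ with eigenvalue $\lambda$.

Let $c_1$ be a small absolute constant. Choose a $c_1\theta$-net in the set of frames, with at most $(C/\theta)^{2(m+n)}$ elements. Fix one element, with generators $\Omega_1^*,\Omega_2^*$. Let $\mathcal E$ be the Borel set of quiet points having an adapted frame within distance $c_1\theta$ of it. The maps
$$\Gamma_\alpha Y=e^{\alpha\Omega_1^*}Ye^{-\alpha\Omega_2^*}$$
form a one-parameter group of isometries of $\mathcal M\cap\mathbb B$.

For $Y\in\mathcal E$ and $0<\alpha\le c_1\theta$, Taylor's formula gives
$$\big\|\Gamma_\alpha Y-Y-\alpha\sigma_r(wv^\top+uz^\top)\big\|\le Cc_1\theta\alpha .$$
If $c_1$ is small enough, $Z_0=\Gamma_\alpha Y-Y$ therefore satisfies
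$$\theta\alpha\le\|Z_0\|\le8\theta\alpha\le\theta^2,\qquad\langle HZ_0,Z_0\rangle\ge\tfrac12\lambda\|Z_0\|^2 .$$
Put $\alpha_0=3e^{-K/64}/\theta$. By Lemma 9, $\Gamma_\alpha Y$ is not quiet when $\alpha_0\le\alpha\le c_1\theta$.

Consequently the sets $\Gamma_{j\alpha_0}\mathcal E$, for integers $0\le j\le c_1\theta/\alpha_0$, are pairwise disjoint. They have equal volume, so Lemma 5 gives
$$\mathrm{vol}(\mathcal E)\le34^{2r}\frac{\alpha_0}{c_1\theta}.$$
Sum over the net, and use $D\ge m+n-1$ and $\theta\le1/4$. ∎

**End of the proof.** For each $\theta=2^{-j}$ with $j\ge2$, take
$$K=K_\theta=C_1\Big[D\Big(T+\log\frac1{\delta\theta}\Big)+\log\frac1p\Big].$$
Call $t$ a *quiet time* at scale $\theta$ if $t<T_*$ and $Y(t)$ is quiet at $t$. For a large absolute constant $C_1$, Lemmas 6 and 10 show that each fixed $t$ is quiet with probability at most $p\theta^2$.

By Fubini's theorem and Markov's inequality, the quiet times have measure at most $T\theta$, except with probability $p\theta$. With probability at least $1-p$, this holds at all scales simultaneously. We work on that event.

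Let $I_\theta=\{t<T_*:2\theta<\sigma_r(Y(t))\le4\theta\}$, and let $0<y\le1$. Suppose that $t\in I_\theta$ is not quiet and that $\nu=\|N(t)\|_2>y$. One of the following holds.

- We have $t+K\theta/\nu\ge T_*$. Such times have measure at most $K\theta/y$.
- The average of $h$ over $[t,t+K\theta/\nu]\subset[0,T_*)$ exceeds $c_0^2y^2/(K^3\theta)$. By Lemma 7 and the weak-type Hardy–Littlewood maximal inequality, such times have measure at most $C\sqrt r\,TK^3\theta/y^2$.

Since $\|N\|_2\le1$,
$$\int_{I_\theta}\|N\|_2\le T\theta+\int_0^1\min\Big\{T,\frac{C\sqrt r\,TK^3\theta}{y^2}\Big\}\,dy\le Cr^{1/4}TK_\theta^{3/2}\sqrt\theta .$$
The times with $\sigma_r\le s$ are covered by the sets $I_\theta$ with $2\theta<s$. For these, $K_\theta\le K_s(1+\log(s/\theta))$, where $K_s$ is given by the same formula. Summing over $\theta$ gives $Cr^{1/4}TK_s^{3/2}\sqrt s$. Undoing the rescaling proves Theorem 1. ∎

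## 5. The linear Boltzmann equation

It remains to bound $\sigma_r(Y)$ a priori. Since $NY^\top=0$ and $Y^\top N=0$, any constant matrix $W$ of the appropriate size satisfies
$$\tfrac12\tfrac d{dt}\|WY\|^2=\langle WY,WF\rangle,\qquad \tfrac12\tfrac d{dt}\|YW\|^2=\langle YW,FW\rangle. \tag{10}$$
So DLRA inherits every energy identity whose weight acts on one variable at a time. Moreover, $\mathcal S_r(X)$ is obtained from $X$ by an orthogonal projection on either side. Hence
$$\|W\mathcal S_r(X)\|\le\|WX\|,\qquad\|\mathcal S_r(X)W\|\le\|XW\|. \tag{11}$$

By Markov's inequality, with probability at least $1-\delta$,
$$\delta\|G\|\le\eta:=\sqrt{mn\delta}.$$
We work on this event. In both theorems $\eta\le1$. Equation (4) is dissipative, so (10) and (11) give $\|Y(t)\|\le2$. By Theorem 1(a), $Y$ exists for all times, outside a null set. We apply Theorem 1 with $M=2$ and $L=Cm/\varepsilon^2$.

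### 5.1 Decay from regularity in space

**Lemma 11.** *Under the hypotheses of Theorem 2, there is $a>0$, depending only on $a_0,\gamma,\Sigma$, with the following property. For $r\ge2^d$, put $\Lambda=\lfloor r^{1/d}/2\rfloor$ and $s_*=e^{-a\Lambda^\gamma}+\eta$. Then $\sigma_r(Y(t))\le s_*$ for all $t$, and $\|Y(0)-u_0\|\le2s_*$.*

*Proof.* By dominated convergence, choose $0<a\le a_0$ such that
$$\sum_\xi|\widehat\Sigma(\xi)|\big(e^{a|\xi|^\gamma}-1\big)\le\Sigma_0 .$$
Let $W$ be the Fourier multiplier $\exp\big(a\min(|\xi|,\Lambda)^\gamma\big)$. Its exponent is even and subadditive on the group of grid frequencies. Therefore
$$\|We^{i\xi\cdot x}W^{-1}-e^{i\xi\cdot x}\|_2\le e^{a|\xi|^\gamma}-1,$$
and so $\|W\Sigma W^{-1}-\Sigma\|_2\le\Sigma_0$. Thus $W\Sigma W^{-1}$ has a nonnegative quadratic form.

The multiplier $W$ commutes with $\mathcal T$ and $\Pi_0$. With $X=WY$, identity (10) gives
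$$\tfrac12\tfrac d{dt}\|X\|^2=-\tfrac1\varepsilon\langle X,\mathcal TX\rangle-\tfrac1{\varepsilon^2}\big\langle(I-\Pi_0)X,\,W\Sigma W^{-1}(I-\Pi_0)X\big\rangle\le0 .$$
By (11), $\|WY(t)\|\le1+e^{a\Lambda^\gamma}\eta$.

The part of $Y$ with frequencies $|\xi|\ge\Lambda$ thus has norm at most $s_*$. The remaining part has rank at most $(2\Lambda-1)^d<r$. This proves the first claim. In the same way, $u_0+\delta G$ is within $s_*$ of a matrix of rank less than $r$. Hence $\|Y(0)-u_0\|\le s_*+\eta$. ∎

### 5.2 Decay from collisions

Let $\Pi_\ell$ be the orthogonal projection in velocity onto $\mathcal P_\ell$, with $\Pi_{-1}=0$. Put
$$y_\ell=\|(I-\Pi_\ell)Y\|,\qquad q=2dm\varepsilon/\Sigma_0 .$$
Then $\sigma_r(Y)\le y_\ell$ whenever $r>\dim\mathcal P_\ell$.

**Lemma 12.** *Suppose $q\le1/2$. Then*
$$y_\ell(t)\le2q^{\ell+1}+2e^{-\Sigma_0t/(2\varepsilon^2)}.$$
*If also $u_0(x,\cdot)\in\mathcal P_{\ell_0}$ for all $x$, then $y_\ell(t)\le2\eta+2q^{\ell-\ell_0+1}$ for $\ell\ge\ell_0$.*

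*Proof.* For $\ell\ge0$ we have $(I-\Pi_\ell)\mathcal T\Pi_{\ell-1}=0$. Also $\|\mathcal T\|_2\le2dm$. In the time variable $t'=\Sigma_0t/\varepsilon^2$, identity (10) gives
$$\tfrac12\tfrac d{dt'}y_\ell^2\le-y_\ell^2+q\,y_\ell\,y_{\ell-1}.$$
Hence
$$y_\ell(t')\le e^{-t'}y_\ell(0)+q\int_0^{t'}e^{-(t'-t'')}y_{\ell-1}(t'')\,dt'' .$$
The first claim follows by induction from $y_{-1}\le2$, because
$$e^{-t'}+q^{\ell+1}+2q\big(e^{-t'/2}-e^{-t'}\big)\le q^{\ell+1}+e^{-t'/2}.$$
For the second claim, (11) gives $y_\ell(0)\le\eta$ when $\ell\ge\ell_0$. So $\sup y_\ell\le\eta+q\sup y_{\ell-1}$. Iterate this, starting from $y_{\ell_0-1}\le2$. ∎

### 5.3 Proof of Theorem 2

The error is at most $3$, so after enlarging $C$ we may assume $r>59^d\ge\dim\mathcal P_{29}$.

Put $t_{-1}=0$ and $t_j=2^j\varepsilon^2$ for $j\ge0$, stopping at the first $j$ with $t_j\ge T$. Then $2^j\varepsilon^2\le\max(1,2T)$, so $q^2\le Cm^22^{-j}$. We claim that on $[t_{j-1},t_j]$,
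$$\sigma_r(Y)\le s_j:=\min\big\{s_*,\ C(m^22^{-j})^{15}\big\}.$$
The bound by $s_*$ is Lemma 11. If $q\le1/2$ and $j\ge1$, the other bound is Lemma 12 with $\ell=29$. Otherwise $2^j\le Cm^2$, and it follows from $\sigma_r\le2$.

Apply Theorem 1 on $[0,t_j]$ with $p=\delta2^{-j-1}$. The failure probabilities sum to at most $\delta$. We have $Lt_j=Cm2^j$, and the square bracket in Theorem 1 is at most
$$Cm^2n\,2^j\,|\log\delta|\,\big(1+\log(2/s_j)\big).$$
Absorbing the last factor into a small power of $s_j$ gives
$$\sqrt n\int_{t_{j-1}}^{t_j}\|N\|_2\le C(mn)^5|\log\delta|^{3/2}\,2^{5j/2}s_j^{2/5}.$$
The two bounds on $s_j$ give $s_j^{2/5}\le Cs_*^{1/5}m^62^{-3j}$. The sum over $j$ is therefore bounded independently of $\varepsilon$. By (3) and Lemma 11,
$$\sup_{t\le T}\|Y-u\|\le C(mn)^{11}|\log\delta|^{3/2}s_*^{1/5}.$$
Finally, $s_*^{1/5}\le e^{-cr^{\gamma/d}}+(mn\delta)^{1/10}$. ∎

### 5.4 Proof of Theorem 3

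For small $c$ we have $q\le1/2$. Lemma 12 with $\ell=\ell_0+2k+9$ gives
$$\sigma_r(Y(t))\le s:=C(mn\varepsilon)^{2k+10}\le2 .$$
Apply Theorem 1 on $[0,T]$ with $p=\delta$. The square bracket is at most $Cm^2n/\varepsilon^2$. Hence
$$\sqrt n\int_0^T\|N\|_2\le C(mn)^5\varepsilon^{-5}(mn\varepsilon)^{k+5}.$$
Since $\operatorname{rank}u_0<r$, we also have $\|Y(0)-u_0\|\le2\eta$. Now apply (3). ∎

## 6. Proof of Theorem 4

Fix an integer $j>d+2$ such that $\beta j/(2d)\ge k+10$. Constants below may depend on $f$, $b$, the box, $T$ and $j$, but not on $m$, $r$ or $\delta$. We use the equivalent $H^j$ norm
$$\|Y\|_{H^j}^2=\|Y\|^2+\sum_{i=1}^d\big(\|\partial_{x_i}^jY\|^2+\|\partial_{v_i}^jY\|^2\big).$$
Each term weights only one side of the matrix, so (10) and (11) apply to it.

With probability at least $1-\delta$ we have $\delta\|G\|\le m\sqrt\delta$. For $k'$ large, this gives $\|\delta G\|_{H^j}\le m^{-k-1}$, and so $\|Y(0)\|_{H^j}\le C$.

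The norm $\|Y\|$ is conserved, because $\langle F(Y),Y\rangle=0$. Bernstein's inequalities show that Theorem 1 applies with $M=\|f(0)\|+1$ and $L=Cm^2$. In particular $Y$ exists on $[0,T]$, outside a null set.

The field $(b,E[Y])$ is divergence free, and $\Pi$ commutes with derivatives. We use the Moser commutator estimate
$$\|\partial^j(\phi\psi)-\phi\,\partial^j\psi\|\le C\big(\|\nabla\phi\|_\infty\|\psi\|_{H^{j-1}}+\|\phi\|_{H^j}\|\psi\|_\infty\big).$$
Together with (10) and the embedding $H^{d+2}\subset W^{1,\infty}$ in dimension $2d$, it gives
$$\frac d{dt}\|Y\|_{H^j}\le C\big(1+\|Y\|_{H^{d+2}}\big)\|Y\|_{H^j}. \tag{12}$$

Put $Z=Y-f$. Fourier truncation in $x$ shows that any function is within $Cr^{-j/d}$ times its $H^j$ norm of a function of rank less than $r$. Therefore $\|Z(0)\|\le Cm^{-k-1}$. By interpolation, $\|Z(0)\|_{H^{d+2}}\le1/2$ for large $m$.

Let $[0,T']\subset[0,T]$ be the maximal interval on which $\|Z\|_{H^{d+2}}\le1$. On this interval, (12) gives $\|Y\|_{H^j}\le C$. Hence $\sigma_r(Y)\le Cm^{-\beta j/d}$ there.

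Apply Theorem 1 with $p=\delta$. The square bracket is at most $Cm^4$, so
$$\int_0^{T'}\|N\|\le Cm^{9-\beta j/(2d)}\le Cm^{-k-1}.$$

The error satisfies
$$\partial_tZ+b\cdot\nabla_xZ+E[Y]\cdot\nabla_vZ=-E[Z]\cdot\nabla_vf-N+(I-\Pi)\big(b\cdot\nabla_xY+E[Y]\cdot\nabla_vY\big).$$
The first term on the right has norm at most $C\|Z\|$. Since $H^{j-1}$ is an algebra, the last term has norm at most $Cm^{-(j-1)/d}\le Cm^{-k-1}$. Gronwall's inequality gives $\|Z\|\le Cm^{-k-1}$ on $[0,T']$.

Interpolating with the $H^j$ bound gives $\|Z\|_{H^{d+2}}\le1/2$ on $[0,T']$ for large $m$. So $T'=T$, and the theorem follows. ∎

## 7. The random perturbation is needed

It is known that the tangent projection can miss a transport term completely; see, for example, [19]. For (4) this happens at arbitrarily large rank, along smooth solutions of (1).

Take $\Sigma=1$ and central differences with at least three points per direction. Take a velocity quadrature that is symmetric under $v\mapsto-v$, with $v_1$ not identically zero. Let $u_0=(1+\cos x_1)/2$, so that $\mathcal Tu_0\ne0$.

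For $2\le r\le\min(m,n)/2$, choose even orthonormal functions $X_2,\dots,X_r$ of $x$ that are orthogonal to $u_0$. Choose even orthonormal functions $V_2,\dots,V_r$ of $v$ with mean zero. For any $\delta>0$ put
$$Y(t)=u_0+\delta e^{-t/\varepsilon^2}\sum_{j=2}^rX_j(x)V_j(v).$$
This has rank exactly $r$. The collision term is tangent and equals $\dot Y$. The transport term is odd in $x$ and odd in $v$, so it is normal. Hence $Y$ solves (1), and its density never changes.

As $\delta\to0$, both the initial error and $\sup_t\sigma_r(Y(t))$ tend to zero. However,
$$\sup_{t\le T}\|Y(t)-u(t)\|\longrightarrow\sup_{t\le T}\|u_0-u(t)\|>0,\qquad \|N(0)\|\longrightarrow\frac{\|\mathcal Tu_0\|}\varepsilon,$$
and both limits are independent of $r$.

Thus Theorems 1–3 cannot hold for all small perturbations of the data. The example also shows that hypothesis (H) is false for this equation at every such rank. Theorem 1 replaces it with a bound along typical trajectories.

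## References

1. O. Koch, C. Lubich, *Dynamical low-rank approximation*, SIAM J. Matrix Anal. Appl. 29 (2007).
2. F. Feppon, P. Lermusiaux, *A geometric approach to dynamical model-order reduction*, arXiv:1705.08521.
3. E. Kieri, C. Lubich, H. Walach, *Discretized dynamical low-rank approximation in the presence of small singular values*, SIAM J. Numer. Anal. 54 (2016).
4. G. Ceruti, N. Crouseilles, L. Einkemmer, *A Galerkin alternating projection method for kinetic equations in the diffusive limit*, arXiv:2505.19929.
5. C. Hauck, J. Kusch, S. Schotthöfer, *High-order robust basis-update & Galerkin integrators for dynamical low-rank approximation*, arXiv:2608.27749.
6. S. Zhang, J. Hu, *Robust high-order projector-splitting integrators*, arXiv:2608.17157.
7. Z. Ding, L. Einkemmer, Q. Li, *Dynamical low-rank integrator for the linear Boltzmann equation: error analysis in the diffusion limit*, SIAM J. Numer. Anal. 59 (2021).
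8. L. Einkemmer, J. Hu, J. Kusch, *Asymptotic-preserving and energy stable dynamical low-rank approximation*, arXiv:2212.12012.
9. S. Li, Y. Jiang, M. Zhang, T. Xiong, *An asymptotic-preserving dynamical low-rank semi-Lagrangian method for multiscale linear kinetic transport equations*, arXiv:2607.27736.
10. L. Einkemmer, K. Kormann, J. Kusch, R. McClarren, J.-M. Qiu, *A review of low-rank methods for time-dependent kinetic simulations*, arXiv:2412.05912.
11. M. Bachmayr, M. Dolbeault, P. Sachsenmaier, *Iterative thresholding low-rank time integration*, arXiv:2507.15848.
12. A. Uschmajew, A. Zeiser, *A stable rank-adaptive step-and-truncate finite volume method for Vlasov transport on domains with piecewise linear boundaries*, arXiv:2609.02721.
13. D. Spielman, S.-H. Teng, *Smoothed analysis of algorithms*, J. ACM 51 (2004).
14. M. Bordemann, J. Choe, J. Hoppe, *The minimality of determinantal varieties*, arXiv:2003.00233.
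15. K. Kozhasov, *On minimality of determinantal varieties*, arXiv:2003.01049.
16. U. Manthe, *The multi-configurational time-dependent Hartree approach revisited*, J. Chem. Phys. 142 (2015).
17. T. Hou, Z. Li, Z. Zhang, *Asymptotic escape of spurious critical points on the low-rank matrix manifold*, arXiv:2107.09207.
18. R. Bhatia, *Matrix Analysis*, Springer, 1997.
19. D. Appelö, Y. Cheng, *Robust implicit adaptive low rank time-stepping methods for matrix differential equations*, J. Sci. Comput. (2025).
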